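\documentclass[letterpaper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\bdry}{\partial}
\newcommand{\tree}{\mathfrak{T}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}

\title{A direct proof that twisted squares surfaces are detected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Culler and Shalen \cite{cs} obtain essential surfaces in a 3-manifold $M$ from ideal points of its character variety, by way of actions on trees. Yoshida \cite{yoshida} starts instead from an ideal point of the deformation variety, and assembles a surface from twisted squares placed in the degenerating tetrahedra. Segerman \cite[Theorem 5.2]{seg} proves that when Yoshida's ideal point corresponds to an ideal point of the character variety, every essential surface obtained by compressing a two-sided twisted squares surface also arises from the Culler-Shalen construction. In this paper we give a short proof of Segerman's theorem, which appears below as theorem \ref{main}.\\

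The proof in \cite{seg}, the only one we know of, passes through spun-normal surfaces. A two-stage isotopy makes the spun-normal surface agree with Yoshida's away from $\bdry M$. A case analysis at the cusps then converts one into the other by compressions along disks and annuli, and these moves are shown to preserve duality to a tree. The duality itself comes from a theorem of Tillmann \cite{till_degen} on spun-normal surfaces.\\

We use neither spun-normal surfaces nor Tillmann's theorem. Each face of the triangulation of the universal cover determines a tripod in the tree, and we send the whole face to the centre of that tripod. The four faces of a degenerating tetrahedron go, in pairs, to two points, and a twisted square is the disk that separates one pair from the other. The faces around an edge go to points of a single line, and this lets us extend the map across the edge however the squares have been joined there.\\

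Several ingredients are borrowed. Tillmann \cite{till_degen} collapses degenerating tetrahedra onto dual spines. The picture of faces as tripods, carried along a line by the shapes, is in Segerman \cite[sections 2 and 6]{seg_gen}. In both papers an edge is sent along a whole line, which produces normal disks rather than twisted squares. Our count around an edge is the one that Segerman uses in \cite[section 3]{seg} to direct his isotopy; here his integers become positions in the tree. Section \ref{compressions} is a form of the standard arguments in Shalen \cite[section 2.4]{shalen}. What we add is the collapse of each face to its centre, which makes the comparison with spun-normal surfaces \cite[Theorem 4.2]{seg} unnecessary. We do not reprove that comparison.

\subsection{Ideal points of the deformation variety}\label{ideal}

Let $M$ be a compact connected oriented 3-manifold with $\bdry M$ a union of tori, and let $\mathcal{T}$ be an ideal triangulation, whose tetrahedra we truncate. A tilde denotes the preimage in the universal cover $\til{M}$. If the vertices of a tetrahedron, in positive order, are placed at $\infty,0,x,y$, then its {\bf shape} at the edge joining the first two is $y/x$. Opposite edges have equal shapes, and the three shapes have the form
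\[
z,\qquad \frac{1}{1-z},\qquad \frac{z-1}{z}.
\]
The deformation variety $\mathfrak{D}(M,\mathcal{T})$ consists of the choices of shapes in $\mathbb{C}\setminus\{0,1\}$ whose product around each edge is $1$. Taking holonomy maps it to the $\PSL(\mathbb{C})$ character variety.\\

An {\bf ideal point} $\xi$ is a point at infinity on the smooth projective model of an irreducible curve $C\subset\mathfrak{D}(M,\mathcal{T})$. It {\bf corresponds} to an ideal point of the character variety if the characters tend to such a point as we approach $\xi$ along $C$.\footnote{Ideal points may also be defined as points of the logarithmic limit set. Those that supply the integer data for Yoshida's construction have rational coordinate ratios. Every such point is approached along a curve in the deformation variety (see the start of \cite[section 3]{till_degen}), and we take the approach to be along such a curve.}\\

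Let $K=\mathbb{C}(C)$ and let $v:K^*\to\mathbb{Z}$ be the order of vanishing at $\xi$. The shapes are elements of $K$. The three shapes of a tetrahedron $\sigma$ have product $-1$, so either all have order zero or one has positive order. From the display above, their orders are therefore
\[
n_\sigma,\qquad 0,\qquad -n_\sigma
\]
for some integer $n_\sigma\geq0$. When $n_\sigma>0$, the two edges with order $n_\sigma$ are the {\bf $0$-edges} of $\sigma$, and the two with order $-n_\sigma$ are its {\bf $\infty$-edges}.

\subsection{Twisted squares surfaces}\label{squares}

We recall Yoshida's construction in the form used in \cite{seg}. Fix a rational $\lambda>0$ such that all of the numbers $k_\sigma=\lambda n_\sigma$ are integers. When $n_\sigma>0$, the $0$-edges and $\infty$-edges of $\sigma$ form a cycle of length four, and a {\bf twisted square} is a disk spanning this cycle. Two edges of $\sigma$ remain, and the square separates the two faces at one of them from the two faces at the other. Put $k_\sigma$ parallel twisted squares in $\sigma$, stopping them at thin tubes $\mathcal{N}_e=D\times e$ around the edges $e$.\\

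The squares meet the boundary of the cross-section $D$ in points, which we mark $0$ or $\infty$ according to the type of the edge in the tetrahedron they come from. There are equally many of each, since the orders of the shapes around $e$ sum to zero. Choose any system of disjoint arcs in $D$ that pairs the points marked $0$ with those marked $\infty$, and add the strip $\alpha\times e$ for each arc $\alpha$. This gives a properly embedded surface $T_0$. Finally, cap off the curves of $\bdry T_0$ that bound disks in $\bdry M$, innermost first, pushing the caps into $M$. The result is a {\bf twisted squares surface} $T$.

\subsection{The Culler-Shalen construction}\label{cs_construction}

Let $K$ be a field with a discrete valuation $v$, let $\mathcal{O}$ be the valuation ring, and choose $t$ with $v(t)=1$. We use the following facts about the associated tree $\tree$ \cite[chapter II, section 1]{serre}. The group $\PGL(K)$ acts on $\tree$, and $\PSL(K)$ acts without inversions. There is a vertex $o$ with stabiliser $\PGL(\mathcal{O})$. The images $o_i$ of $o$ under the maps $x\mapsto t^ix$, for $i\in\mathbb{Z}$, are the consecutive vertices of a line.\\

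A surface $F$ is {\bf dual} to an action of $\pi_1M$ on $\tree$ if some equivariant map $\til{M}\to\tree$ is transverse to the midpoints of the edges and has $\til{F}$ as their preimage. Given an ideal point of a curve of characters, the Culler-Shalen construction takes a curve $R$ of representations over that curve, and an ideal point of $R$ over the given one. (We record a representation by matrices of determinant one for a finite generating set, with the relations holding up to sign.) The tautological representation $\pi_1M\to\PSL(\mathbb{C}(R))$ gives an action on the tree of the valuation at that point; see \cite{cs,shalen}, and \cite{bz} for $\PSL$. The essential surfaces dual to such actions are said to be {\bf detected} by the character variety. As usual, parallel copies may be discarded; see the end of the proof of \cite[Theorem 5.2]{seg}, or \cite[section 4.3]{gt}.

\section{Centres of faces}\label{centres}

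We carry out the usual developing construction over $K$. Place the vertices of one tetrahedron of $\til{\mathcal{T}}$ at distinct points of $\mathbb{P}^1(K)$ so that it has the given shapes. Three vertices and a shape determine the fourth vertex, so we can continue across faces. The placement closes up around each edge because the shapes there have product $1$. As $\til{M}$ is simply connected, it is well defined everywhere. Any two such placements differ by a unique element of $\PGL(K)$, so ours is equivariant for a representation
\[
\rho:\pi_1M\to\PGL(K).
\]
Evaluating $\rho$ at a general point of $C$ gives the holonomy of that point. We let $\pi_1M$ act on $\tree$ through $\rho$.

\begin{defn}
The {\bf centre} of three distinct points of $\mathbb{P}^1(K)$ is the vertex $g\cdot o$, where $g\in\PGL(K)$ takes $\infty,0,1$ to the three points. The centre of a face of $\til{\mathcal{T}}$ is the centre of its three vertices.
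\end{defn}

The order of the points does not matter, since $x\mapsto1/x$ and $x\mapsto1-x$ lie in $\PGL(\mathcal{O})$. Taking centres commutes with the action of $\PGL(K)$. Multiplication by a unit of $\mathcal{O}$ fixes $o$, so the centre of $\infty,0,x$ is $o_{v(x)}$.

\begin{lemma}\label{line}
The centres of the faces around an edge $e$ of $\til{\mathcal{T}}$ lie on a line $L_e\subset\tree$. For suitable directions around $e$ and along $L_e$, crossing a tetrahedron with shape $z$ at $e$ moves the centre by the signed distance $v(z)$.
\end{lemma}

\begin{proof}
Apply an element of $\PGL(K)$ to put the ends of $e$ at $\infty$ and $0$. Let $x_i$ be the third vertices of the faces around $e$, in positive cyclic order. The centres are the vertices $o_{v(x_i)}$, and the shapes are the ratios $x_{i+1}/x_i$.
\end{proof}

\section{Labelling the complementary regions}\label{labelling}

We describe a map to the tree by saying where the regions between the sheets of a surface go.

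\begin{defn}
Let $F\subset M$ be a compact properly embedded surface and $m$ a positive integer. An {\bf $m$-labelling} of $F$ is an equivariant, locally constant map from $\til{M}\setminus\til{F}$ to the vertices of $\tree$, such that the labels on the two sides of each component of $\til{F}$ are at distance $m$.
\end{defn}

\begin{thm}\label{label}
If $n_\sigma=mk_\sigma$ for every $\sigma$, then $T_0$ has an $m$-labelling, whatever the choice of strips.
\end{thm}

\begin{proof}
We first label the part of each tetrahedron $\sigma$ of $\til{\mathcal{T}}$ that lies outside the tubes. By lemma \ref{line}, two faces of $\sigma$ that meet at an edge with shape $z$ have centres at distance $|v(z)|$. If $n_\sigma=0$ then all four centres agree, and we use this vertex as the label. Otherwise the two faces on one side of the twisted squares have a common centre $p$, the other two have a common centre $q$, and the distance from $p$ to $q$ is $n_\sigma=mk_\sigma$. The squares cut $\sigma$ into $k_\sigma+1$ layers. Label these in order by every $m$th vertex of the geodesic from $p$ to $q$. In both cases each face is labelled by its own centre, so the labels of neighbouring tetrahedra agree.\\

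Now consider a tube $D\times e$. The intervals of $\bdry D$ between marked points are already labelled. Their labels lie on $L_e$, since a line in a tree contains the geodesic between any two of its points. By lemma \ref{line}, as we go around $\bdry D$ the label moves forward by $m$ at each point marked $0$, and back by $m$ at each point marked $\infty$.\\

The arcs cut $D$ into regions. Suppose that two intervals in the boundary of a region are joined by an arc $\alpha$. Travel from one to the other along $\bdry D$, on the side of $\alpha$ away from the region. The arcs are disjoint, so the marked points that we pass, including the ends of $\alpha$, are paired among themselves. We therefore move forward and back equally often, and the two intervals have the same label. Hence all intervals in the boundary of the region have the same label, which we give to the product of the region with $e$. The labels on the two sides of a strip $\alpha\times e$ are those on the two sides of an end of $\alpha$, so they are at distance $m$.\\

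Every label is determined by $\til{T}_0$ and the centres of the faces, so the labelling is equivariant.
\end{proof}

\section{Caps and compressions}\label{compressions}

By a {\bf compression} of $F$ we mean surgery along a disk $\Delta$ such that $\alpha=\Delta\cap F$ is either all of $\bdry\Delta$, or an arc of $\bdry\Delta$ whose complementary arc lies in $\bdry M$. Thus boundary compressions are included, and $\alpha$ need not be essential in $F$. A component of $F$ is {\bf trivial} if it bounds a ball or is boundary parallel. A surface is {\bf obtained from $F$ by compressions} if it results from a finite sequence of compressions, isotopies and deletions of trivial components.

\begin{lemma}\label{moves}
If $F$ has an $m$-labelling, then so does any surface obtained from $F$ by compressions.
\end{lemma}

\begin{proof}
An ambient isotopy lifts to $\til{M}$ and carries the labels with it.\\

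For a compression, thicken $\Delta$ to a ball $B=\Delta\times[-1,1]$ meeting $F$ in the band $\alpha\times[-1,1]$. The move replaces this band by $\Delta\times\{\pm1\}$. The interior of a lift of $B$ has a single label $p$. The band is connected, so there is a single label $q$ on its other side, at distance $m$ from $p$. Relabel this lift of $B$ by $q$. The label now has no jump at the old band, and jumps between $q$ and $p$ at the new disks.\\

A trivial component $F_0$ cuts off a ball or product region $P$, which may contain other components of $F$. Since $\pi_1F_0\to\pi_1P$ is onto, each component $Q$ of $\til{P}$ has connected frontier. Let $p$ be the label just outside this frontier and $q$ the label just inside. Delete $F_0$. Relabel a point of $Q$ by $p$ if a path to it from the frontier crosses the remaining surface an even number of times, and by $q$ otherwise. This parity is well defined because $\til{M}$ is simply connected. The label now has no jump at the frontier, and jumps between $p$ and $q$ at each sheet inside $Q$.\\

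Both rules for relabelling commute with deck transformations.
\end{proof}

\begin{cor}\label{all}
If $n_\sigma=mk_\sigma$ for every $\sigma$, then any surface obtained from $T$ by compressions has an $m$-labelling.
\end{cor}

\begin{proof}
To cap off an innermost boundary curve, compress along a disk parallel to the disk it bounds in $\bdry M$, and delete the boundary parallel disk that this creates. So $T$ is obtained from $T_0$ by compressions. Now apply theorem \ref{label} and lemma \ref{moves}.
\end{proof}

\section{Detection by the character variety}

\begin{lemma}\label{dual}
If a two-sided surface $F$ has an $m$-labelling, then the union of $m$ parallel copies of $F$ is dual to the action on $\tree$.
\end{lemma}

\begin{proof}
Take a product neighbourhood $F\times[0,m]$ with $F$ at its middle level. Send each point outside $\til{F}\times(0,m)$ to its label. Send each interval $\{x\}\times[0,m]$ isometrically onto the geodesic between the labels at its ends. This map is continuous, equivariant and transverse to the midpoints of the edges. Their preimage is $\til{F}\times\{\frac12,\frac32,\ldots,m-\frac12\}$.
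\end{proof}

\begin{thm}[{Segerman \cite[Theorem 5.2]{seg}}]\label{main}
Suppose that $M$ is an oriented 3-manifold whose boundary is a union of tori, that $\mathcal{T}$ is an ideal triangulation of $M$, and that $\xi$ is an ideal point of $\mathfrak{D}(M,\mathcal{T})$ corresponding to an ideal point of the character variety. If $T$ is a two-sided twisted squares surface built from $\xi$, then the character variety detects every essential surface $F$ obtained from $T$ by compressions.
\end{thm}

\begin{proof}
Write $\lambda=r/s$ with $r$ and $s$ positive integers. Choose matrices representing the images under $\rho$ of a finite generating set. Let $K'$ be a finite extension of $K$ that contains square roots of their determinants and an $r$th root of $t$. Then $\rho$ takes values in $\PSL(K')$. The field $K'$ is the function field of a branched cover of $C$. Let $v'$ be the order of vanishing at a point $\xi'$ over $\xi$. On $K$ we have $v'=jv$, where $j=v'(t)$ is a positive multiple of $r$. Passing to $v'$ therefore replaces each $n_\sigma$ by
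\[
jn_\sigma=mk_\sigma,\qquad\text{where } m=js/r \text{ is a positive integer.}
\]
Sections \ref{centres} to \ref{compressions} apply equally to $K'$ and $v'$. The surface $F$ is two-sided because $T$ is. By corollary \ref{all} and lemma \ref{dual}, the union of $m$ parallel copies of $F$ is dual to the action through $\rho$ on the tree of $v'$.\\

It remains to check that this is one of the actions of section \ref{cs_construction}. The characters vary along $C$, so some $\rho(\gamma)$ is represented by a matrix of determinant one with non-constant trace $\tau$. By the primitive element theorem, $K'=\mathbb{C}(\tau,\theta)$ for some $\theta$. Non-scalar $2\times2$ matrices with the same trace and determinant are conjugate, so after conjugating $\rho$ in $\PGL(K')$ we have
\[
\rho(\gamma)=\pm\begin{pmatrix}\theta&\theta(\tau-\theta)-1\\1&\tau-\theta\end{pmatrix}.
\]
This changes the action only by an automorphism of the tree. The entries of $\rho$ now generate $K'$, so $\rho$ is the tautological representation of a curve $R$ with $\mathbb{C}(R)=K'$. Its characters are those coming from $C$, so $\xi'$ lies over the ideal point of the character variety that corresponds to $\xi$. Thus $F$ is detected at that ideal point.
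\end{proof}

\begin{rmk}
The hypothesis on characters enters only in the last paragraph. For every ideal point of the deformation variety, some number of parallel copies of a two-sided $T$ is dual to the action given by $\rho$, although that action may fix a vertex. Since lemma \ref{moves} allows boundary compressions, theorem \ref{main} holds whether or not essential surfaces are required to be boundary incompressible.
\end{rmk}

\section{Further questions}

\begin{enumerate}
\item The centres of the faces do not depend on the choice of strips. Which essential surfaces dual to the action can be reached by varying the strips and the compressions? This is a version, for a fixed ideal point, of the second question in \cite[section 7]{seg}.
\item Lemma \ref{line} makes sense for real-valued valuations and $\mathbb{R}$-trees. Is there a useful theory of measured laminations made from weighted twisted squares at the irrational points of the logarithmic limit set, and how would these compare with the singular foliations of \cite{till_degen}?
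\end{enumerate}

\end{document}
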